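\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Joint torsion of any number of operators]{Joint torsion equals the determinant invariant\\ for any number of operators}
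\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migler proved that the Carey--Pincus joint torsion of two Fredholm operators commuting modulo the trace class equals the determinant invariant of their Steinberg symbol. We prove the corresponding theorem for any number of operators commuting modulo any nonzero proper operator ideal $J$. The equality holds in the relative group $K_1(\mathcal L,J)$, before a determinant is applied. For exactly commuting tuples this gives the $K$-theoretic interpretation of joint torsion that Kaad asked for. Our definition of joint torsion uses no auxiliary operators, and we show that for three or more operators these need not exist.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a separable infinite-dimensional complex Hilbert space, $\LL$ its algebra of bounded operators, and $\LL^1$ the trace class. Brown's determinant invariant \cite{Br} is the composite
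\[
K_2(\LL/\LL^1)\xrightarrow{\ \partial\ }K_1(\LL,\LL^1)\xrightarrow{\ \det\ }\C^\times .
\]

\subsection*{Previous results}
Carey and Pincus defined the joint torsion of two commuting Fredholm operators by comparing two long exact sequences of Koszul homology. They identified it with the determinant invariant of the Steinberg symbol \cite[Theorem 2]{CP1}. In \cite{CP2} they extended the definition to commuting units $a,b\in\LL/\LL^1$, using lifts $A,D$ of $a$ and $B,C$ of $b$ with $AB=CD$. Migler \cite[Theorem 1.1]{M1} proved their conjecture that
\begin{equation}\label{eq:migler}
\tau(A,B,C,D)=\det\partial\{a,b\}.
\end{equation}
Applications are given in \cite{M2}.

For exactly commuting $n$-tuples, Kaad \cite{Ka} defined the \emph{joint torsion transition numbers}. In the introduction to that paper he suggested that they are values of the determinant invariant on $K_2$, and left this as a problem. Kaad and Nest constructed perturbation isomorphisms for finite rank perturbations of Fredholm complexes and proved that torsion is compatible with them \cite{KN1}. A footnote there says that this extends to trace class perturbations. They also proved that joint torsion is holomorphic, and computed it for holomorphic functions of a commuting tuple \cite{KN1,KN2}.

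For almost commuting $n$-tuples, Migler proposed a definition by auxiliary operators and noted that its generality is unknown \cite[Remark 2.20]{M1}. To my knowledge, no analogue of \eqref{eq:migler} has been proved for any $n\ge3$, even for exactly commuting operators.

\subsection*{New results}
Fix any two-sided ideal $J$ with $0\ne J\ne\LL$. It contains the finite rank operators and consists of compact operators. Put
\[
Q=\LL/J,\qquad G=K_1(\LL,J),
\]
and write $G$ multiplicatively. Since $K_1(\LL)=K_2(\LL)=0$ by the Eilenberg swindle, Milnor's boundary map $\partial:K_2(Q)\to G$ is an isomorphism \cite[\S6]{Mi}.

Let $\Hilb/J$ be the category of separable Hilbert spaces, finite-dimensional ones included, and bounded operators modulo $J$. A \emph{quasicomplex} is a bounded chain complex $(X,d)$ in $\Hilb/J$. It is \emph{Fredholm} if it is contractible in that category. For a genuine complex of Hilbert spaces this means that the homology is finite-dimensional.

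An \emph{admissible triple} $(X;a,b)$ consists of a quasicomplex $X$ and commuting chain maps $a,b:X\to X$ in $\Hilb/J$ whose cones are Fredholm. Equivalently, $a$ and $b$ are commuting homotopy equivalences. The quasicomplex $X$ itself need not be Fredholm. We attach two invariants to such a triple.
\begin{itemize}
\item The \emph{joint torsion} $\tau(X;a,b)\in G$ compares the torsions of two long exact homology sequences (Section~\ref{sec:torsion}).
\item The \emph{symbol} $\{a,b\}_X\in K_2(Q)$ is the two-dimensional part of the torus that $a$ and $b$ span in the $K$-theory space of $Q$ (Section~\ref{sec:symbol}). For $X=\HH$ in degree zero it is the Steinberg symbol.
\end{itemize}

\begin{mainthm}\label{thm:A}
For every nonzero proper ideal $J$ and every admissible triple,
\[
\tau(X;a,b)=\partial\{a,b\}_X\qquad\text{in }K_1(\LL,J).
\]
In particular, the joint torsion determines the symbol.
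\end{mainthm}

Formula \eqref{eq:migler} corresponds to the case $X=\HH$, $J=\LL^1$, followed by $\det$. Applying $\det$ loses information, since its kernel on $K_1(\LL,\LL^1)$ is a vector space of uncountable dimension \cite{AV}.

Now let $A=(A_1,\dots,A_n)$ have commutators in $J$. Its Koszul construction $\Kos(A)=\HH\otimes\Lambda\C^n$ is a quasicomplex, and adjoining an operator to a tuple amounts to taking a cone. For $i\neq j$, call $A$ \emph{$(i,j)$-admissible} if omitting either $A_i$ or $A_j$ leaves a tuple with Fredholm Koszul quasicomplex. For commuting tuples this is Kaad's hypothesis. Let $X$ be the Koszul quasicomplex of $(A_k)_{k\ne i,j}$, and let $a_k$ be the class of $A_k$. Then $(X;a_i,a_j)$ is admissible, and we put
\[
\tau_{ij}(A)=\tau(X;a_i,a_j),\qquad \sigma_{ij}(A)=\{a_i,a_j\}_X .
\]
A \emph{system of auxiliary operators} for $A$ is an exactly commutative $n$-cube of operators on $\HH$ whose edges in direction $k$ represent $a_k$. For $n=2$ this is the relation $AB=CD$.

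\begin{mainthm}\label{thm:B}
Let $J=\LL^1$.
\begin{enumerate}
\item For every $n\ge2$ and every $(i,j)$-admissible $n$-tuple,
$\det\tau_{ij}(A)=\det\partial\,\sigma_{ij}(A)$.
If the operators commute exactly, this number is Kaad's joint torsion transition number, in the normalization of \cite{KN2}.
\item For every $n\geq3$ there is a $(1,2)$-admissible $n$-tuple $A^0$ with the following property. For every $(1,2)$-admissible $n$-tuple $A$, the sum $A^0\oplus A$ has no system of auxiliary operators, and $\tau_{12}(A^0\oplus A)=\tau_{12}(A)$.
\item For every trace class operator $N$ there are operators $A,B,C$ with trace class commutators such that
\[
\det\tau_{12}(A,B-z,C)=\det(1-N/z)\qquad(|z|>\|N\|).
\]
If $N$ has infinitely many nonzero eigenvalues, then $(A,B,C)$ is not a trace class perturbation of a commuting triple.
\end{enumerate}
\end{mainthm}

Part (1) solves Kaad's problem. Parts (2) and (3) show that for three operators the general case cannot be reached by auxiliary operators or by perturbing commuting tuples.

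The proof does not use \eqref{eq:migler}. We construct a determinant functor, in the sense of \cite{KM,De}, on Fredholm quasicomplexes. Its perturbation isomorphisms generalize those of \cite{CP2,KN1}. Waldhausen's constructions turn it into a degree two cohomology class on the $K$-theory space of $Q$. Evaluating this class on spheres gives $\partial$, and evaluating it on tori gives the joint torsion, up to an explicit sign. The idea of expressing a symbol as a signed commutator in a determinantal central extension is classical; see \cite{ADK}.

\section{The determinant of a Fredholm quasicomplex}\label{sec:det}

We write $S\equiv T$ if $S-T$ belongs to $J$. We use three categories, tacitly replaced by small models.
\begin{itemize}
\item $\Ch$ is the category of quasicomplexes and chain maps modulo $J$.
\item $\cC$ has the same objects. Its morphisms are the \emph{actual} bounded operators of degree zero whose classes modulo $J$ are chain maps. A sequence in $\cC$ is exact if it is an exact sequence of Hilbert spaces in each degree.
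\item $\cA\subset\cC$ is the full subcategory of Fredholm quasicomplexes.
\end{itemize}
Short exact sequences split in each degree. Hence if two terms of such a sequence are Fredholm, so is the third.

\subsection{Determinants of operators}
Let $U\equiv1$ be an invertible operator on a separable Hilbert space $E$. Embed $E$ in some $\HH^m$, extend $U$ by the identity, and let $\delta(U)\in G$ be the resulting class. In $K_1(\LL,J)$, conjugation by $GL(\LL)$ acts trivially and elementary matrices over $J$ are trivial. So $\delta$ is well defined, multiplicative, and invariant under conjugation by bounded isomorphisms. For the same reason,
\begin{equation}\label{eq:triangular}
\delta(U)=\delta(U|_Y)\,\delta(U|_{E/Y})\qquad\text{if $Y$ is closed and $UY=Y$.}
\end{equation}
Taking $E=\C$ gives a homomorphism $\C^\times\to G$, through which we let scalars and signs act. On finite-dimensional spaces $\delta$ is the ordinary determinant. For graded $U$ put $\sdet U=\prod_k\delta(U_k)^{(-1)^k}$.

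\subsection{Determinants of homology}
A \emph{determinant functor} $\Delta$ assigns to each object $X$ a $G$-torsor $\Delta(X)$ and an integer $\chi(X)$, functorially in isomorphisms, with $\Delta(0)=G$. To each exact sequence $0\to X'\to X\to X''\to0$ it assigns an isomorphism
\[
\Delta(X')\otimes\Delta(X'')\to\Delta(X),\qquad \omega'\otimes\omega''\mapsto\omega'\cdot\omega'' ,
\]
and $\chi$ is additive. These products are natural, unital, and associative for two-step filtrations. In a direct sum they satisfy
\begin{equation}\label{eq:koszul}
\omega'\cdot\omega''=(-1)^{\chi(X')\chi(X'')}\,\omega''\cdot\omega'.
\end{equation}

Let $V$ be a finite-dimensional graded space with even and odd parts $V_\pm$. Let $\lambda(V)$ be the set of nonzero vectors of $\det V_+\otimes(\det V_-)^{-1}$, extended along $\C^\times\to G$ to a $G$-torsor. Let $\chi$ be the Euler characteristic. We use the following results of Knudsen and Mumford \cite[Chapter I]{KM}; see also \cite{Kn}.
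\begin{itemize}
\item $\lambda$ is a determinant functor on finite-dimensional graded spaces.
\item $C\mapsto\lambda H(C)$ is a determinant functor on bounded complexes of vector spaces with finite-dimensional homology. Its product is the torsion of the long exact homology sequence, and is natural for quasi-isomorphisms of exact sequences.
\item On finite-dimensional complexes there is an isomorphism of determinant functors $\lambda(C)\cong\lambda H(C)$.
\end{itemize}
For acyclic $C$ we call $1\in G=\lambda H(C)$ the \emph{canonical element}. Products of canonical elements are canonical.

We fix signs as follows. If $\chi(V)=0$, identify the line above with $\operatorname{Hom}(\det V_-,\det V_+)$. An isomorphism $u:V_-\to V_+$ then defines $[u]\in\lambda(V)$, with $[u]\cdot[u']=[u\oplus u']$. The canonical element of a finite-dimensional acyclic complex $(C,D)$ with contraction $h$ is $[D+h]$.

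\subsection{Lifts and cores}
A \emph{lift} of a quasicomplex $(X,d)$ is a representative $D$ of $d$ with $D^2=0$. A \emph{core} of a lift is a closed acyclic subcomplex of finite codimension.

Idempotents lift modulo $J$. Indeed, if $E^2\equiv E$, the spectrum of $E$ accumulates at most at $0$ and $1$. Choose a locally constant $\{0,1\}$-valued function $\theta$ near the spectrum and $\{0,1\}$, with $\theta(0)=0$ and $\theta(1)=1$. Then $\theta(z)-z$ is a holomorphic multiple of $z^2-z$, so $\theta(E)\equiv E$.

\begin{lemma}\label{lem:lifts}
\begin{enumerate}
\item Every $X\in\cA$ has a lift. Every lift has closed range and finite-dimensional homology.
\item Given a lift of $X\in\cA$, every closed graded subspace $Z$ of finite codimension contains a core.
\item Every short exact sequence in $\cA$ splits in $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h$ be a contraction. The idempotent $e=dh$ satisfies $ed=d$ and $de=0$. Lift it to a graded idempotent $E$, and let $D_0$ represent $d$. Then $ED_0(1-E)$ is a lift.

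Now let $D$ be any lift, and let $R$ represent $h$. On $\ker D$, the operator $DR=DR+RD$ is the identity plus a compact operator. Its range is closed, has finite codimension in $\ker D$, and is contained in $\im D$. Hence $\im D$ is closed and has finite codimension in $\ker D$.

(2) Put $N=Z\cap(\ker D)^\perp\cap D^{-1}Z$. Since $D$ maps $(\ker D)^\perp$ isomorphically onto $\im D$, the subspace $N\oplus DN$ is a core.

(3) Let $p:X\to X''$ be the surjection, $\Sigma$ a bounded graded section, and $h$ a contraction of $X''$. Modulo $J$, the map $d\Sigma h+\Sigma hd$ is a chain map and a section of $p$. If $S$ represents it, then $S+\Sigma(1-pS)$ is a section in $\cA$.
\end{proof}

If $Y$ is a core of $(X,D)$, we have isomorphisms
\begin{equation}\label{eq:core}
\lambda H(X,D)\cong\lambda H(X/Y)\cong\lambda(X/Y).
\end{equation}

Let $D,D'$ be lifts of $X\in\cA$. A \emph{comparison} from $D$ to $D'$ is a pair $(U,Y)$, where $U\equiv1$ is an invertible graded operator, $Y$ is a core of $D$, and $UD=D'U$ on $Y$. Then $UY$ is a core of $D'$. Define
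\begin{equation}\label{eq:P}
P(D',D)=(\sdet U)^{-1}\Big(\lambda H(X,D)\cong\lambda(X/Y)\xrightarrow{\,U\,}\lambda(X/UY)\cong\lambda H(X,D')\Big).
\end{equation}

\begin{proposition}\label{prop:P}
Comparisons exist, and $P(D',D)$ does not depend on the comparison. Moreover, $P(D,D)=1$ and $P(D'',D')P(D',D)=P(D'',D)$.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $R$ represent a contraction and put $F=D'R+RD$. Then $FD=D'F$ and $F\equiv1$. In each degree $F$ is Fredholm of index zero, so there is an invertible graded $U$ with $U-F$ of finite rank. Take a core $Y\subset\ker(U-F)$.

\emph{Shrinking the core.} Let $Z\subset Y$ be a smaller core. The isomorphisms \eqref{eq:core} for $Z$ and $Y$ are related by the sequence $0\to Y/Z\to X/Z\to X/Y\to0$ and the canonical element of $Y/Z$. The operator $U$ carries this sequence of graded spaces to the corresponding one for $UZ\subset UY$, and it is a chain isomorphism on $Y/Z$. So $(U,Z)$ and $(U,Y)$ give the same map \eqref{eq:P}.

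After shrinking cores, comparisons can be composed and inverted, and \eqref{eq:P} respects both operations. It therefore remains to show that a comparison $(U,Y)$ from $D$ to itself gives the identity.

\emph{Reduction to $UY=Y$.} Choose a core $Z\subset Y\cap UY$. It has a bounded contraction, so $X=Z\oplus F$ as complexes, with $F$ finite-dimensional. Write $Y=Z\oplus Y_0$ and $UY=Z\oplus Y_1$. Here $Y_0,Y_1\subset F$ are acyclic subcomplexes with equal dimensions in every degree. Both are direct summands of the complex $F$.

A finite-dimensional complex is determined up to isomorphism by the dimensions of its terms and of its homology. Applying this to the $Y_k$ and their complements gives a chain automorphism $V_0$ of $F$ with $V_0Y_1=Y_0$. The chain automorphism $V=1\oplus V_0$ acts on $\lambda H(X,D)\cong\lambda(F)$ by $\sdet V$. Hence the comparison $(V,UY)$ gives the identity, and we may replace $U$ by $VU$.

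\emph{The case $UY=Y$.} Now \eqref{eq:P} is multiplication by $\sdet(U|_Y)^{-1}$, by \eqref{eq:triangular}. Let $Z_k$ be the space of cycles of $Y$ in degree $k$. The isomorphism $D:Y_k/Z_k\to Z_{k-1}$ commutes with $U$, so
$\delta(U|_{Y_k})=\delta(U|_{Z_k})\,\delta(U|_{Z_{k-1}})$.
The alternating product of these elements is $1$.
\end{proof}

\begin{definition}
For $X\in\cA$, let $\Det X$ be the $G$-torsor obtained by identifying the torsors $\lambda H(X,D)$, for all lifts $D$, by the maps $P(D',D)$. Let $\chi(X)$ be the Euler characteristic of $H(X,D)$. It is independent of $D$ because $X/Y\cong X/UY$ as graded spaces.
\end{definition}

\begin{proposition}\label{prop:Det}
$\Det$ is a determinant functor on $\cA$. An automorphism $U\equiv1$ of $X$ acts on $\Det X$ by $\sdet U$.
\end{proposition}

\begin{proof}
An isomorphism in $\cA$ transports lifts and comparisons by conjugation, which preserves $\sdet$. This makes $\Det$ functorial. The last assertion follows from \eqref{eq:P} with $D'=UDU^{-1}$.

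Let $0\to X'\to X\to X''\to0$ be exact in $\cA$. By Lemma~\ref{lem:lifts}, $X$ has a lift preserving $X'$. We define the product by this lift, and must show that it is independent of the choice.

Let $D_1,D_2$ be two such lifts, inducing $D_k'$ on $X'$ and $D_k''$ on $X''$. Choose comparisons $(U',Y_1')$ from $D_1'$ to $D_2'$ and $(U'',Y_1'')$ from $D_1''$ to $D_2''$. Put $Y_2'=U'Y_1'$ and $Y_2''=U''Y_1''$. Let $h_1$ be a bounded contraction of $Y_1''$, and let $h_2=U''h_1U''^{-1}$. Fix a bounded graded section $\Sigma:X''\to X$ and set
\[
S_k=D_k\Sigma h_k+\Sigma h_kD_k'':\ Y_k''\longrightarrow X .
\]
Each $S_k$ is an exact chain map lifting the inclusion $Y_k''\subset X''$, and
\[
S_2U''=D_2\Sigma U''h_1+\Sigma U''h_1D_1''\equiv S_1 .
\]
Extend $S_k$ to a bounded graded section on $X''$. The congruence persists because $Y_1''$ has finite codimension.

Define $U$ by $U|_{X'}=U'$ and $US_1=S_2U''$. Then $U\equiv1$ is invertible, and $\sdet U=\sdet U'\sdet U''$. It maps the core $Y_1=Y_1'\oplus S_1Y_1''$ onto the core $Y_2=Y_2'\oplus S_2Y_2''$ by a chain isomorphism. It also induces an isomorphism between the two sequences of finite-dimensional graded spaces
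\[
0\to X'/Y_k'\to X/Y_k\to X''/Y_k''\to0\qquad(k=1,2).
\]
Under \eqref{eq:core}, the product defined by $D_k$ is the product of $\lambda$ for the $k$th sequence. So the maps \eqref{eq:P} identify the two products.

Finally, by Lemma~\ref{lem:lifts} every finite filtration in $\cA$ splits, so it is preserved by some lift. The axioms for $\Det$ therefore follow from those for $\lambda H$.
\end{proof}

\section{Joint torsion}\label{sec:torsion}

For an endomorphism $f$ of $Y$ in $\Ch$, let
\[
\Cone(f)=Y\oplus Y[1],\qquad d(y,y')=(dy+fy',\,-dy').
\]
We write $f|Y$ when the object has to be named.

Let $Y$ be any quasicomplex, and let $D$ be any representative of its differential. We do not assume that $D^2=0$. The operator
\[
\widehat D=\begin{pmatrix}D&1\\-D^2&-D\end{pmatrix}
\]
is an acyclic lift of $\Cone(1|Y)$: its kernel and its image are both $\{(y,-Dy)\}$. Let $e_Y\in\Det\Cone(1|Y)$ be its canonical element.

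If $D'$ is another representative, then $U=\left(\begin{smallmatrix}1&0\\D-D'&1\end{smallmatrix}\right)$ satisfies $U\equiv1$, $U\widehat D=\widehat{D'}U$ and $\sdet U=1$. So $e_Y$ does not depend on $D$. It follows that $e_Y$ is natural for isomorphisms in $\cC$ and multiplicative for direct sums.

Now let $C\in\cA$, and let $f$ be an endomorphism of $C$ in $\Ch$. There is an exact sequence
\[
0\to C\to\Cone(f)\to C[1]\to0 .
\]
For $f=1$, write $e_C=\gamma\cdot\gamma'$ with $\gamma\in\Det C$ and $\gamma'\in\Det C[1]$. For general $f$, use the same two elements to define
\[
t(f|C)=\gamma\cdot\gamma'\in\Det\Cone(f).
\]
This does not depend on the factorization. It is the torsion of the long exact sequence of the cone, with the two copies of the homology of $C$ cancelled against each other.

The element $t(f|C)$ is natural for isomorphisms in $\cA$ that intertwine the endomorphisms modulo $J$. It is multiplicative for direct sums, because the sign from \eqref{eq:koszul} needed to reorder the four factors is the same for $f_1\oplus f_2$ as for $1\oplus1$.

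Let $(X;a,b)$ be admissible. Then $b$ acts diagonally on $\Cone a$, and $a$ acts diagonally on $\Cone b$. There is an isomorphism in $\cA$
\[
\Phi:\Cone(b|\Cone a)\to\Cone(a|\Cone b),\qquad
(x_0,x_1,x_2,x_3)\mapsto(x_0,x_2,x_1,-x_3).
\]

\begin{definition}
The \emph{joint torsion} $\tau(X;a,b)\in G$ is defined by
\[
\Phi_*\,t(b|\Cone a)=\tau(X;a,b)\;t(a|\Cone b).
\]
\end{definition}

It is multiplicative for direct sums, and $\tau(X;b,a)=\tau(X;a,b)^{-1}$.

Suppose that $X=\HH$ and that auxiliary operators with $AB=CD$ are given. Their square provides a single lift of the double cone that is compatible with both exact sequences. Then $\tau$ is the quotient of the torsions of the two long exact sequences, corrected by the perturbation isomorphisms for $A\equiv D$ and $B\equiv C$. This is the Carey--Pincus construction, with signs fixed by \eqref{eq:koszul}.

\begin{lemma}\label{lem:unit}
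\begin{enumerate}
\item $\tau(X;a,1)=\tau(X;1,b)=1$.
\item If $b$ has an invertible representative $B$, then $\tau(X;a,b)^{-1}$ is the element of $G$ by which $B$ acts on $\Det\Cone a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D$ and $A$ represent $d$ and $a$. Then $\mathbf D=\left(\begin{smallmatrix}D&A\\0&-D\end{smallmatrix}\right)$ represents the differential of $\Cone a$, and $t(1|\Cone a)$ is the canonical element of the acyclic lift $\widehat{\mathbf D}$.

This lift preserves the subspace $\{x_1=x_3=0\}$ and restricts there to $\widehat D$. On the quotient, in the coordinates $(x_1,-x_3)$, it induces $-\widehat D$. Put $C=\Cone(1|X)$, and let $\gamma,\gamma'$ be the canonical elements of $(C,\widehat D)$ and $(C[1],-\widehat D)$. We have shown that $\Phi_*t(1|\Cone a)=\gamma\cdot\gamma'$.

Computing $e_C$ with the representative $\widehat D$ gives $e_C=\gamma\cdot\gamma'$ in $\Det\Cone(1|C)$. Hence $\Phi_*t(1|\Cone a)=t(a|C)$, that is, $\tau(X;a,1)=1$. The other identity follows by antisymmetry.

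(2) Let $B$ act on $\Det\Cone a$ by $z\in G$. The isomorphism
\[
\Psi=\operatorname{diag}(B,B,1,1):\Cone(1|\Cone a)\to\Cone(b|\Cone a)
\]
sends $t(1|\Cone a)$ to $z\,t(b|\Cone a)$. After conjugation by $\Phi$, it is the map induced by the isomorphism $\operatorname{diag}(B,1):\Cone 1\to\Cone b$, which intertwines $a$. That map sends $t(a|\Cone1)$ to $t(a|\Cone b)$. Thus $z\,\tau(X;a,b)=\tau(X;a,1)=1$.
\end{proof}

\begin{proposition}\label{prop:KN}
Let $A,B$ be exactly commuting chain endomorphisms of a genuine bounded complex $X$ of Hilbert spaces, with Fredholm cones. Then $\tau(X;a,b)$ is the image in $G$ of the number $\mathrm{JT}(X;A,B)\in\C^\times$ defined in \cite[\S2.3]{KN2}.
\end{proposition}

\begin{proof}
Let $F$ be a genuine chain endomorphism of a Fredholm complex $C$, and let $f$ be the induced map on $V=H(C)$. We first compute $t(F|C)$. Only one lift occurs, so we can work with complex lines.

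Choose a graded isomorphism $u:\ker f\to\coker f$. Lift it to a map $\ker f\to V$, and extend it by zero on a complement of $\ker f$ to a map $\tilde u:V\to V$. Then $g=f+\tilde u$ is invertible. Choose a splitting $H(\Cone F)=\coker f\oplus(\ker f)[1]$. We claim that
\begin{equation}\label{eq:explicit}
t(F|C)=(\sdet g)^{-1}\,[u_+\oplus u_-^{-1}].
\end{equation}
The complex $C$ is the sum of $V$ and a contractible complex, and $F$ is homotopic to $f\oplus1$. A homotopy gives an isomorphism of cone sequences that is the identity on both ends. So we may assume that $C=V$. Write $f=ge$, where $e$ is an idempotent with kernel $\ker f$. By multiplicativity and our sign convention, $t(e|V)$ is represented by the identity map between the two copies of $\ker f$ in $H(\Cone e)$. The isomorphism $\operatorname{diag}(g,1):\Cone e\to\Cone f$ carries this element to $[u_+\oplus u_-^{-1}]$. It also carries $t(e|V)$ to $(\sdet g)\,t(f|V)$. This proves \eqref{eq:explicit}.

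Let $i$ and $p$ be the maps into and out of $H(\Cone F)$ in the long exact sequence. Kaad and Nest choose top forms $t_1^\pm$, $t_2^\pm$, $t^\pm$ on complements of $\ker f_\pm$, $\im f_\pm$, $\im i_\pm$. Their torsion isomorphism \cite[\S2.1.3]{KN2} is
\begin{multline*}
(ft_1^+\wedge t_2^+)\otimes(ft_1^-\wedge t_2^-)^*\longmapsto\\
(-1)^\mu\,(pt^-\wedge t_1^+)\otimes(pt^+\wedge t_1^-)^*\otimes(it_2^+\wedge t^+)\otimes(it_2^-\wedge t^-)^* .
\end{multline*}
With $r_\pm=\operatorname{rank}f_\pm$ and $k_\pm=\dim\ker f_\pm$, their exponent is
\begin{align*}
\mu&=k_+(r_++r_-)+r_-(k_++k_-)+k_+(k_++k_-)+k_-\\
&\equiv r_+k_++r_-k_-+k_+k_-+k_++k_-\pmod 2.
\end{align*}
Write this isomorphism as $\gamma\mapsto\gamma\otimes t'(F|C)$. By definition, $\mathrm{JT}(X;A,B)$ is the quotient of $\Phi_*t'(B|\Cone A)$ by $t'(A|\Cone B)$.

Take $t_1^\pm$ on the complement where $\tilde u$ vanishes, and take $t_2^\pm=\tilde u\,pt^\mp$. Then
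\[
ft_1^\pm\wedge t_2^\pm=(-1)^{r_\pm k_\pm}(\det g_\pm)\;pt^\mp\wedge t_1^\pm .
\]
Also $u_+\oplus u_-^{-1}$ sends $it_2^-\wedge t^-$ to $(-1)^{k_+k_-}\,it_2^+\wedge t^+$. Comparing with \eqref{eq:explicit} gives $t'(F|C)=(-1)^{k_++k_-}\,t(F|C)$. The exponent $k_++k_-$ equals $\dim H_+(\Cone F)$. It is the same for the two isomorphic double cones, so the sign cancels in the quotient.
\end{proof}

\section{The symbol}\label{sec:symbol}

Since idempotents lift, $\Hilb/J$ is equivalent to the category of finitely generated projective $Q$-modules. Make $\Ch$ a Waldhausen category in the usual way: the cofibrations are the degreewise split monomorphisms, and the weak equivalences are the homotopy equivalences. Let $W$ be its category of weak equivalences. By the Gillet--Waldhausen theorem \cite[1.11.7]{TT},
\[
K=\Omega|wS_\bullet\Ch|
\]
is the $K$-theory space of $Q$. It is an infinite loop space. It is connected, because $E\oplus\HH\cong\HH$ for every separable $E$, so that $K_0(Q)=0$.

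There is a canonical map $\iota:|W|\to K$, which takes direct sums to sums up to homotopy. We use the standard identification $K\simeq BGL(Q)^+$, under which $\iota$ restricts on each $BGL_m(Q)$ to the canonical map. Thus $\pi_2K=H_2(E(Q))$.

We fix orientations as follows. A relation $\prod_k[u_k,v_k]=1$ in a group defines, by Hopf's formula, a class in $H_2$ of that group. On this class, the cohomology class of a central extension takes the value $\prod_k[\tilde u_k,\tilde v_k]$, where the tildes denote arbitrary lifts. For a single commutator the class is represented by $[u|v]-[v|u]$. Using lifts to the Steinberg group identifies $H_2(E(Q))$ with Milnor's $K_2(Q)$ \cite[\S5]{Mi}.

An admissible triple gives a functor from the monoid $\mathbb N^2$ to $W$. Hence it gives a map
\[
f_{X;a,b}:\ \mathbb T^2\simeq B\mathbb N^2\longrightarrow|W|\longrightarrow K .
\]
We orient the torus by the cycle $[a|b]-[b|a]$. Let $q:\mathbb T^2\to S^2$ collapse the two coordinate circles. In the abelian group $[\mathbb T^2,K]$, the class $f_{X;a,b}-f_{X;a,1}-f_{X;1,b}$ vanishes on those circles, so it factors through $q$. The factorization is unique because the top cell of the torus splits off after suspension.

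\begin{definition}
The \emph{symbol} $\{a,b\}_X\in\pi_2K=K_2(Q)$ is defined by
\begin{equation}\label{eq:symbol}
f_{X;a,b}=f_{X;a,1}+f_{X;1,b}+\{a,b\}_X\circ q .
\end{equation}
\end{definition}

This is Loday's construction of symbols \cite{Lo}, applied to complexes. It makes sense for commuting weak equivalences in any Waldhausen category, after translating to the base component of the $K$-theory space. It is natural for exact functors, additive for direct sums, and trivial if $a=1$ or $b=1$.

For $X=\HH$ in degree zero, it is the Steinberg symbol. Indeed, by additivity it equals the symbol of the matrices $\operatorname{diag}(a,a^{-1},1)$ and $\operatorname{diag}(b,1,b^{-1})$. These lie in $E(Q)$, and $BE(Q)^+$ is simply connected. So their symbol is the class of their torus in $H_2(E(Q))$. This class is the commutator of their lifts to the Steinberg group, which is the definition of $\{a,b\}$.

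\section{Proof of Theorem A}\label{sec:proof}

\subsection{A central extension}
A class in $H^2(|W|;G)$ is represented by a normalized cocycle $c(g,f)$ on composable pairs of morphisms. It defines a central extension $\widetilde W$ of the category $W$. The morphisms of $\widetilde W$ are pairs $(f,z)$ with $z\in G$, composed by
\[
(g,z')(f,z)=(gf,\,zz'c(g,f)).
\]
Cohomologous cocycles give isomorphic extensions, and the same holds for any small category.

A \emph{trivial cofibration} in $\cC$ is an injective morphism $i:X\to Y$ with closed range and $Y/iX\in\cA$. These morphisms form a category $\bar w\cC$.

\begin{proposition}\label{prop:class}
There is a class $c\in H^2(K;G)$ such that the extension $\widetilde W$ defined by $\iota^*c$ has the following property. Each trivial cofibration $i:X\to Y$ in $\cC$ and each $\omega\in\Det(Y/iX)$ determine a morphism $\langle i,\omega\rangle$ of $\widetilde W$ over the class of $i$. This morphism is $G$-equivariant in $\omega$, and for a second trivial cofibration $j:Y\to Z$,
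\begin{equation}\label{eq:compose}
\langle j,\omega'\rangle\langle i,\omega\rangle=\langle ji,\ \omega\cdot\omega'\rangle .
\end{equation}
The product is taken for the sequence $0\to Y/iX\to Z/jiX\to Z/jY\to0$.
\end{proposition}

\begin{proof}
Take the injections with closed range as the cofibrations of $\cC$. Let $v$ be the class of isomorphisms, and let $w$ be the class of morphisms that become homotopy equivalences in $\Ch$. Pushouts along cofibrations are formed degreewise, and the functor $\cC\to\Ch$ preserves them. The mapping cylinder is a cylinder functor on $\cC$. The gluing, saturation, extension and cylinder axioms for $w$ hold because they hold in $\Ch$. The $w$-trivial objects form $\cA$, and the cofibrations in $w$ form $\bar w\cC$.

The exact functor $\cC\to\Ch$ reflects weak equivalences. Every morphism of $\Ch$ factors as the image of a cofibration of $\cC$ followed by a weak equivalence: choose a representative and take its mapping cylinder. These are the hypotheses of Waldhausen's approximation theorem \cite[1.6.7]{Wa}. It gives $\Omega|wS_\bullet\cC|\simeq K$, compatibly with the maps from $|w\cC|$ and $|W|$.

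The proof of the fibration theorem \cite[1.6.4]{Wa} provides maps
\begin{equation}\label{eq:zigzag}
wS_\bullet\cC\longrightarrow vwS_\bullet\cC\longleftarrow v\bar wS_\bullet\cC\longrightarrow vS_\bullet S_\bullet\cA .
\end{equation}
Here $vw$ denotes the bicategory of commutative squares with vertical arrows in $v$ and horizontal arrows in $w$, and similarly for $v\bar w$. The first two maps are inclusions, and are homotopy equivalences by \cite[1.6.5 and 1.6.3]{Wa}. The last map sends a chain $X_0\to\dots\to X_p$ of trivial cofibrations to its array of subquotients $X_l/X_k$. As usual, choices of subquotients are included in the data.

In the original $S_\bullet$-direction, the degree zero part of \eqref{eq:zigzag} is a point. Its degree one part is
\[
w\cC\longrightarrow vw\cC\longleftarrow v\bar w\cC\longrightarrow vS_\bullet\cA .
\]
Let $s_\bullet\cA$ be the simplicial set of objects of $S_\bullet\cA$. The canonical maps
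\[
|s_\bullet\cA|\to|vS_\bullet\cA|\to\Omega|vS_\bullet S_\bullet\cA|
\]
are homotopy equivalences \cite[Corollary to 1.4.1, and 1.5.3]{Wa}. Looping \eqref{eq:zigzag} therefore gives a homotopy class of maps
\[
\rho:K\to|s_\bullet\cA|
\]
whose restriction to $|\bar w\cC|$ is the subquotient map.

The $1$-simplices of $s_\bullet\cA$ are the objects of $\cA$. Its $2$-simplices are the short exact sequences, and its $3$-simplices are the two-step filtrations. Choose $\omega_X\in\Det X$ for each $X\in\cA$, with $\omega_0=1$. Define a $2$-cochain $c_0$ by
\[
\omega_{X'}\cdot\omega_{X''}=c_0(X'\to X\to X'')\,\omega_X .
\]
By associativity of the products (Proposition~\ref{prop:Det}), $c_0$ is a cocycle. Put $c=\rho^*[c_0]$.

The pullback of $c_0$ under the subquotient map is a cocycle for the extension of $\bar w\cC$ whose morphisms are the pairs $(i,\omega)$, composed as in \eqref{eq:compose}. That extension has the same cohomology class as the pullback of $\widetilde W$, so the two are isomorphic. Such an isomorphism defines $\langle i,\omega\rangle$.
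\end{proof}

Let $\varphi:K_2(Q)=\pi_2K\to G$ be the Hurewicz map followed by evaluation of $c$. We shall prove that $\varphi=\partial$ and that $\varphi\{a,b\}_X=\tau(X;a,b)$.

Both proofs use cylinders. For an endomorphism $f$ of $Y$ in $\Ch$, put
\begin{gather*}
\Cyl(f|Y)=Y\oplus Y\oplus Y[1],\qquad d(y_0,y_1,y_2)=(dy_0+fy_2,\ dy_1+y_2,\ -dy_2),\\
i_0y=(y,0,0),\qquad i_1y=(0,-y,0),\qquad \pi(y_0,y_1,y_2)=y_0-fy_1 .
\end{gather*}
The maps $i_0,i_1$ are morphisms of $\cC$, and $\pi$ is a morphism of $W$. For $p\in\{0,1\}$,
\begin{equation}\label{eq:cyl}
\pi i_p=f^p,\qquad \Cyl(f|Y)/i_pY=\Cone(f^p|Y),
\end{equation}
where $f^0=1$ and $f^1=f$.

\subsection{Evaluation on spheres}

\begin{proposition}\label{prop:sphere}
$\varphi=\partial$.
\end{proposition}

\begin{proof}
For an automorphism $U$ in $\cC$, put $s(U)=\langle U,1\rangle$. By \eqref{eq:compose}, $s$ is multiplicative, and
\begin{equation}\label{eq:s}
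s(V)\langle i,\omega\rangle=\langle Vi,V_*\omega\rangle,\qquad
\langle i,\omega\rangle s(U)=\langle iU,\omega\rangle .
\end{equation}
If $U\equiv1$, then $s(U)$ lies over an identity morphism of $W$, so it is an element of $G$.

Let $X=\HH^m$ in degree zero, and let $U\equiv1$ be invertible on $X$. We claim that $s(U)=\delta(U)$. Consider the automorphism $V=1\oplus U\oplus1$ of $\Cyl(1|X)$. It satisfies $V\equiv1$, $Vi_0=i_0$ and $Vi_1=i_1U$. By Proposition~\ref{prop:Det}, it acts on $\Det(\coker i_0)$ by $\delta(U)$. So \eqref{eq:s} with $i=i_0$ gives $s(V)=\delta(U)$. On $\coker i_1$ it acts as the identity. So \eqref{eq:s} with $i=i_1$ gives $s(V)=s(U)$. This proves the claim.

Let $x\in K_2(Q)$. The Steinberg group $St(Q)$ is perfect, so $x=\prod_k[\xi_k,\eta_k]$ with $\xi_k,\eta_k\in St(Q)$. Lift these elements to $St(\LL)$, and let $U_k,V_k\in E_m(\LL)$ be their images, for large $m$. By the definition of the boundary map,
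\[
\partial x=\delta\Big(\prod_k[U_k,V_k]\Big).
\]
The classes $u_k,v_k\in E_m(Q)$ satisfy $\prod_k[u_k,v_k]=1$, and this relation represents $x$ in $H_2(E(Q))$. The restriction of $\widetilde W$ to $E_m(Q)$ is a central extension of that group, in which $s(U_k)$ and $s(V_k)$ lift $u_k$ and $v_k$. Therefore
\[
\varphi(x)=\prod_k[s(U_k),s(V_k)]=s\Big(\prod_k[U_k,V_k]\Big)=\partial x.\qedhere
\]
\end{proof}

\subsection{Evaluation on tori}

\begin{lemma}\label{lem:cyl}
Let $f$ be an endomorphism in $\Ch$ of $C\in\cA$, and let $\gamma\in\Det C$. In $\Det\Cyl(f|C)$ we have
\[
(i_0\gamma)\cdot t(1|C)=(i_1\gamma)\cdot t(f|C).
\]
We denote this element by $\gamma^f$.
\end{lemma}

\begin{proof}
The cylinder has the subobject $C\oplus C$, with quotient $C[1]$. Let $\gamma_0,\gamma_1$ be the copies of $\gamma$ in the two summands, and write $e_C=\gamma\cdot\gamma'$. By associativity, the left side is $\gamma_0\cdot\gamma_1\cdot\gamma'$. Since $-1$ acts on $\Det C$ by $(-1)^{\chi(C)}$, the right side is $(-1)^{\chi(C)}\gamma_1\cdot\gamma_0\cdot\gamma'$. These agree by \eqref{eq:koszul}.
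\end{proof}

For an admissible triple, let $\kappa(X;a,b)\in G$ be the value of $f_{X;a,b}^*c$ on the fundamental class of the torus. In terms of a cocycle on $W$ it is $c(a,b)/c(b,a)$. Thus any lifts of $a$ and $b$ to $\widetilde W$ satisfy
\[
\tilde a\,\tilde b=\kappa(X;a,b)\;\tilde b\,\tilde a .
\]

\begin{proposition}\label{prop:torus}
$\kappa(X;a,b)=(-1)^{\chi(\Cone a)\chi(\Cone b)}\,\tau(X;a,b)$.
\end{proposition}

\begin{proof}
We use a double cylinder, which replaces $a$ and $b$ by operators that commute exactly. Let $Z=\Cyl(a|X)$, with maps $i_p,\pi$, and let $Z'=\Cyl(b|X)$, with maps $i_q',\pi'$. Put
\[
M=\Cyl(b|Z)\cong\Cyl(a|Z').
\]
The isomorphism transposes the $3\times3$ array of summands and changes the sign of the summand $X[2]$. Let $I_q':Z\to M$ and $I_p:Z'\to M$ be the inclusions of the ends in these two descriptions. For $p,q\in\{0,1\}$ we have the equality of operators
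\[
I_p\,i_q'=I_q'\,i_p .
\]
The two composite projections $M\to X$ agree in $W$. We call this morphism $\Pi$. It satisfies $\Pi I_p=a^p\pi'$ and $\Pi I_q'=b^q\pi$.

Put $A_p=\Cone(a^p|X)$ and $B_q=\Cone(b^q|X)$. By \eqref{eq:cyl},
\[
\coker i_p=A_p,\quad \coker i_q'=B_q,\quad \coker I_p=\Cyl(b|A_p),\quad \coker I_q'=\Cyl(a|B_q).
\]
All of these lie in $\cA$. Choose $\alpha_p\in\Det A_p$ and $\beta_q\in\Det B_q$, and define
\[
\tilde\imath_p=\langle i_p,\alpha_p\rangle,\quad
\tilde\imath'_q=\langle i_q',\beta_q\rangle,\quad
\tilde I_p=\langle I_p,\alpha_p^{\,b}\rangle,\quad
\tilde I_q'=\langle I_q',\beta_q^{\,a}\rangle .
\]

The cokernel of $I_pi_q'=I_q'i_p$ contains $A_p\oplus B_q$, embedded by $I_q'$ and $I_p$. The quotient is $\Cone(b^q|A_p)\cong\Cone(a^p|B_q)$, and this identification is $\Phi$. By \eqref{eq:compose} and Lemma~\ref{lem:cyl},
\begin{align*}
\tilde I_p\,\tilde\imath_q'&=\big\langle I_pi_q',\ \beta_q\cdot\alpha_p\cdot t(b^q|A_p)\big\rangle,\\
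\tilde I_q'\,\tilde\imath_p&=\big\langle I_q'i_p,\ \alpha_p\cdot\beta_q\cdot t(a^p|B_q)\big\rangle .
\end{align*}
By \eqref{eq:koszul} and the definition of $\tau$, it follows that
\begin{equation}\label{eq:squares}
\tilde I_p\,\tilde\imath_q'=z_{pq}\,\tilde I_q'\,\tilde\imath_p,\qquad
z_{pq}=(-1)^{\chi(A_p)\chi(B_q)}\,\tau(X;a^p,b^q).
\end{equation}
Since $\chi(A_0)=\chi(B_0)=0$, Lemma~\ref{lem:unit}(1) shows that $z_{pq}=1$ unless $p=q=1$.

Choose the lifts of $\pi,\pi',\Pi$ for which
\[
\tilde\pi\,\tilde\imath_0=1,\qquad\tilde\pi'\,\tilde\imath_0'=1,\qquad\tilde\Pi\,\tilde I_0'=\tilde\pi .
\]
Put $\tilde a=\tilde\pi\,\tilde\imath_1$ and $\tilde b=\tilde\pi'\,\tilde\imath_1'$. The morphisms $\tilde\Pi\tilde I_p$ and $\tilde a^p\tilde\pi'$ differ by an element of $G$. By \eqref{eq:squares} with $q=0$, they agree after composition with $\tilde\imath_0'$. Hence they are equal. Next,
\[
\tilde\Pi\,\tilde I_1'\,\tilde\imath_0=\tilde\Pi\,\tilde I_0\,\tilde\imath_1'=\tilde\pi'\,\tilde\imath_1'=\tilde b,
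\]
so the same argument gives $\tilde\Pi\tilde I_1'=\tilde b\,\tilde\pi$. Finally,
\[
\tilde a\,\tilde b=\tilde\Pi\,\tilde I_1\,\tilde\imath_1'=z_{11}\,\tilde\Pi\,\tilde I_1'\,\tilde\imath_1=z_{11}\,\tilde b\,\tilde a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The class $f_{X;a,1}+f_{X;1,b}$ is represented by the torus of the triple $(X\oplus X;\,a\oplus1,\,1\oplus b)$. Adding a class of the form $x\circ q$ to a map $\mathbb T^2\to K$ adds the Hurewicz image of $x$ to the image of the fundamental class. To see this, support $x\circ q$ in a small disc on which the other map is constant. So \eqref{eq:symbol} and Proposition~\ref{prop:sphere} give
\[
\partial\{a,b\}_X=\varphi\{a,b\}_X=\frac{\kappa(X;a,b)}{\kappa(X\oplus X;\,a\oplus1,\,1\oplus b)} .
\]
Apply Proposition~\ref{prop:torus} to the numerator and the denominator. The two signs are equal and cancel. By multiplicativity and Lemma~\ref{lem:unit}(1),
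\[
\partial\{a,b\}_X=\frac{\tau(X;a,b)}{\tau(X;a,1)\,\tau(X;1,b)}=\tau(X;a,b).\qedhere
\]
\end{proof}

\begin{remark}
Kaad \cite{Ka} works with linear operators on a vector space $E$ over a field $\mathbb F$. For infinite-dimensional $E$, the proof above also applies in that setting. Use vector spaces of dimension at most $\dim E$, the ideal of finite rank maps, $G=\mathbb F^\times$ and $\delta=\det$. Replace orthogonal complements by algebraic ones. To lift an idempotent represented by $R$, restrict $R$ to $\ker(R^2-R)$ and extend by zero. The conclusion is $\tau(X;a,b)=\det\partial\{a,b\}_X$.
\end{remark}

\section{Consequences and proof of Theorem B}

\begin{corollary}\label{cor}
Let $J$ be any nonzero proper ideal.
\begin{enumerate}
\item Let $u:X\to X'$ be a homotopy equivalence in $\Ch$ between admissible triples, with $ua=a'u$ and $ub=b'u$. Then $\tau(X;a,b)=\tau(X';a',b')$. In particular, $\tau(X;a,b)=1$ if $X$ is Fredholm.
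\item Let a commutative ring $R$ act on $X\in\Ch$, and let $S\subset R$ be a multiplicative set acting by homotopy equivalences. Then there is a homomorphism $K_2(S^{-1}R)\to G$ sending $\{a,b\}$ to $\tau(X;a,b)$ for all $a,b\in S$. In particular, $\tau$ is bimultiplicative on $S$, and $\tau(X;a,1-a)=1$ whenever $a,1-a\in S$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The map $u$ is a natural transformation between the two functors $\mathbb N^2\to W$. So the two tori are homotopic, and the symbols agree. Apply Theorem~\ref{thm:A}. If $X$ is Fredholm, take $X'=0$.

(2) Consider the bounded complexes of finitely generated projective $R$-modules. Take as weak equivalences the maps that become quasi-isomorphisms after inverting $S$. Localization identifies $K_2$ of this Waldhausen category with $K_2(S^{-1}R)$; see \cite[Theorem V.2.6.3 and its proof]{We}. The symbol of $a,b\in S$ acting on $R$ corresponds to the Steinberg symbol.

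If $S^{-1}P$ is acyclic, it is contractible, and clearing denominators shows that some $s\in S$ acts null-homotopically on $P$. On $P\otimes_RX$, the element $s$ is then both null-homotopic and a homotopy equivalence. So $P\otimes_RX$ is contractible. Hence the exact functor $P\mapsto P\otimes_RX$ preserves weak equivalences. It induces a map $K_2(S^{-1}R)\to K_2(Q)$ sending $\{a,b\}$ to $\{a,b\}_X$. Compose this map with $\partial$.
\end{proof}

For the rest of the paper, $J=\LL^1$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
The equality is Theorem~\ref{thm:A} followed by $\det$. For a commuting tuple, the transition number is defined in \cite[\S3.2]{KN2} as $\mathrm{JT}(X;A_i,A_j)$, where $X$ is the Koszul complex of the other operators. The composite $\C^\times\to G\xrightarrow{\det}\C^\times$ is the identity, so Proposition~\ref{prop:KN} gives the second assertion.
\end{proof}

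\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Let $T=\operatorname{diag}(1,\frac12,\frac13,\dots)$, and let $\alpha,\beta$ be noncommuting $2\times2$ matrices. On $\HH_0=\ell^2\otimes\C^2$ put
\[
A^0=(T\otimes\alpha,\ T\otimes\beta,\ 1,\dots,1).
\]
The commutator $[A_1^0,A_2^0]=T^2\otimes[\alpha,\beta]$ is trace class, and its singular values $s_k$ are comparable to $k^{-2}$. Since $n\geq3$, the Koszul complex of the last $n-2$ entries is contractible. So $A^0$ is $(1,2)$-admissible, and $\tau_{12}(A^0)=1$ by Corollary~\ref{cor}(1). Hence $\tau_{12}(A^0\oplus A)=\tau_{12}(A)$.

Suppose that $B=A^0\oplus A$ has a system of auxiliary operators. Put
\[
R=\begin{pmatrix}B_1&-B_2\end{pmatrix},\qquad C=\begin{pmatrix}B_2\\B_1\end{pmatrix}.
\]
A face of the cube in directions $1$ and $2$ gives $R'\equiv R$ and $C'\equiv C$ with $R'C'=0$. Let $P$ be the orthogonal projection onto $\ker R'$. Then $RP$ and $(1-P)C$ are trace class.

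Let $R_0,C_0,P_0$ be the compressions to the summands built from $\HH_0$. These summands reduce $R$ and $C$, so $R_0P_0$ and $(1-P_0)C_0$ are trace class. Now
\[
[A_1^0,A_2^0]=R_0C_0=(R_0P_0)\,C_0+R_0\,\big((1-P_0)C_0\big).
\]
Trace class operators have singular values $o(1/k)$, and $R_0,C_0$ have singular values $O(1/k)$. The inequalities $s_{2k}(EF)\le s_k(E)s_k(F)$ and $s_{2k}(E+F)\le s_k(E)+s_k(F)$ then give $s_k([A_1^0,A_2^0])=o(k^{-2})$. This is a contradiction.
\end{proof}

The bound $n\ge3$ is sharp. For commuting units $a,b\in Q$, auxiliary operators always exist, as noted in \cite{M2} with reference to work of Eschmeier. Explicitly, let $A,C,M$ represent $a,b,ab$. Let $P$ be the projection onto the finite-codimensional space $\im A\cap\im C$. Using Moore--Penrose inverses, put $B=A^\dagger PM$ and $D=C^\dagger PM$. These represent $b$ and $a$, and $AB=PM=CD$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
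Let $N$ act on $E$. Let $S$ be the unilateral shift on $\ell^2$, and let $\Gamma=\operatorname{diag}(1,\frac12,\frac14,\dots)$, so that $\Gamma S=\frac12S\Gamma$. On $\HH=\bigoplus_{m\in\mathbb Z}\HH_m$, with $\HH_m=\ell^2\otimes E$, define
\[
A|_{\HH_m}=\begin{cases}S\otimes1&m<0,\\ \frac12S\otimes1&m\ge0,\end{cases}
\qquad
B|_{\HH_m}=\begin{cases}1\otimes N&m<0,\\0&m\ge0.\end{cases}
\]
Let $C$ map $\HH_m$ to $\HH_{m+1}$, by the identity if $m\neq-1$ and by $\Gamma\otimes1$ if $m=-1$. Then $[A,B]=[A,C]=0$. The only nonzero block of $[B,C]$ is $-\Gamma\otimes N$, which is trace class.

The operator $A$ is injective with closed range. On $\coker A=\ell^2(\mathbb Z)\otimes E$, the operator $C$ induces the bilateral shift $\bar C$. With $X=\Kos(C)$, we have an exact sequence of genuine complexes
\[
0\to\Cone(1|X)\xrightarrow{\operatorname{diag}(A,1)}\Cone(A|X)\to\Kos(\bar C)\to0 .
\]
Both ends are acyclic. For $|z|>\|N\|$, the operator $B_z=B-z$ is invertible. So $(A,B_z,C)$ is $(1,2)$-admissible.

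Since $B_z$ commutes exactly with $A$, it is an automorphism of this sequence in $\cA$. It acts trivially on $\Det\Cone(1|X)$, because it fixes $e_X$. On $\Kos(\bar C)$ it factors as follows, with the degree zero component written first:
\[
(B_z,B_z)=(B_z,\ \bar C^{-1}B_z\bar C)\circ(1,\ \bar C^{-1}B_z^{-1}\bar CB_z).
\]
The first factor is a genuine automorphism of an acyclic complex, so it acts trivially on $\Det$. The operator $\bar C^{-1}B_z^{-1}\bar CB_z$ equals $1-N/z$ at $m=-1$ and equals the identity elsewhere. By Proposition~\ref{prop:Det}, $B_z$ therefore acts on $\Det\Cone(A|X)$ by $\delta(1-N/z)^{-1}$. Lemma~\ref{lem:unit}(2) now gives
\[
\tau_{12}(A,B-z,C)=\delta(1-N/z).
\]

Suppose that $(A',B',C')$ is an exactly commuting trace class perturbation of $(A,B,C)$. For large $|z|$, Lemma~\ref{lem:unit}(2) expresses $\det\tau_{12}$ as the inverse of the alternating determinant of $B'-z$ on the finite-dimensional space $H(\Kos(A',C'))$. This is a rational function of $z$. If $N$ has infinitely many nonzero eigenvalues, then $\det(1-N/z)$ is a nonzero holomorphic function on $\C\setminus\{0\}$ with infinitely many zeros. It is therefore not rational, and no such perturbation exists.
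\end{proof}

\end{document}
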